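\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\p{\partial}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cN{\mathcal{N}}
\def\fE{\mathfrak{E}}
\def\fe{\mathfrak{e}}
\def\fq{\mathfrak{q}}
\def\sG{\mathsf{G}}
\def\sH{\mathsf{H}}
\def\sN{\mathsf{N}}
\def\sF{\mathsf{F}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Riem}{Riem}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Stability of de Sitter space in Einstein-aether theory]
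{On the future stability of de Sitter space in Einstein-aether theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Einstein-aether equations with a cosmological constant, for all couplings whose three wave speeds are positive and finite. We show that the Cauchy problem is locally well-posed in this whole range, and that the de Sitter solution on a flat torus is nonlinearly stable to the future. No symmetry is assumed and the aether may twist. More generally, on any closed three-manifold, data that expand at nearly the de Sitter rate $H$, with a nearly aligned aether and an arbitrary spatial geometry of long wavelength, produce future complete solutions. The curvature and the covariant derivative of the aether approach their de Sitter values at the optimal rate $e^{-2Ht}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Einstein-aether model}
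Einstein-aether theory was put forward by Jacobson and Mattingly \cite{JM01} as a generally covariant description of gravity with a preferred rest frame; see \cite{J08} for a survey. The unknowns are a metric $g$ of signature $(-,+,+,+)$ and a future directed vector field $u$, the aether, with $g(u,u)=-1$. Write $\theta=\nabla_\alpha u^\alpha$, $a=\nabla_uu$ and $\pi_{\alpha\beta}=g_{\alpha\beta}+u_\alpha u_\beta$. The action is $\int(R-2\Lambda-\cL)\,\mathrm{dvol}_g$, where
\[
\cL=J^{\alpha\mu}\nabla_\alpha u_\mu,\qquad
J_{\alpha\mu}=c_1\nabla_\alpha u_\mu+c_2\theta g_{\alpha\mu}+c_3\nabla_\mu u_\alpha-c_4u_\alpha a_\mu ,
\]
and $c_1,\dots,c_4$ are constants. In the conventions of \cite{SBP}, the field equations are
\begin{equation}\label{EA}
\left\{\begin{aligned}
\cE_{\alpha\beta}&:=G_{\alpha\beta}+\Lambda g_{\alpha\beta}-T_{\alpha\beta}=0,\\
\cA_\mu&:=\nabla_\alpha J^\alpha{}_\mu+c_4a_\alpha\nabla_\mu u^\alpha+\lambda u_\mu=0 .
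\end{aligned}\right.
\end{equation}
Here $G$ is the Einstein tensor, the multiplier $\lambda=u^\mu\nabla_\alpha J^\alpha{}_\mu+c_4|a|^2$ makes $\cA$ orthogonal to $u$, and
\begin{align*}
T_{\alpha\beta}&=\nabla_\mu X^\mu{}_{\alpha\beta}
+c_1(\nabla_\alpha u^\mu\nabla_\beta u_\mu-\nabla^\mu u_\alpha\nabla_\mu u_\beta)
+c_4a_\alpha a_\beta-\tfrac12\cL g_{\alpha\beta}+\lambda u_\alpha u_\beta,\\
X^\mu{}_{\alpha\beta}&=J^\mu{}_{(\alpha}u_{\beta)}-J_{(\alpha}{}^\mu u_{\beta)}+J_{(\alpha\beta)}u^\mu .
\end{align*}

We set $c_{13}=c_1+c_3$, $c_{14}=c_1+c_4$, $c_{123}=c_{13}+c_2$, $c_-=c_1-c_3$ and $c_*=2+c_{13}+3c_2$. Linear waves of spin $2$, $1$ and $0$ travel relative to the aether with the squared speeds \cite{JM04}
\[
s_2^2=\frac1{1-c_{13}},\qquad
s_1^2=\frac{2c_1-c_1^2+c_3^2}{2c_{14}(1-c_{13})},\qquad
s_0^2=\frac{c_{123}(2-c_{14})}{c_{14}(1-c_{13})c_*}.
\]
Our only assumption on the couplings is that the denominators do not vanish and
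\begin{equation}\label{hyp}
s_0^2>0,\qquad s_1^2>0,\qquad s_2^2>0 .
\end{equation}
If $\Lambda c_*>0$, the system has a de Sitter solution with Hubble rate $H=(2\Lambda/3c_*)^{1/2}$. A constant rescaling of $(g,u)$ makes $H=1$, that is,
\begin{equation}\label{norm}
2\Lambda=3c_* .
\end{equation}
The solution is then $g=-dt^2+e^{2t}\gamma$, $u=\p_t$, with $\gamma$ flat. It satisfies $\nabla u=\pi$ and $\Riem=\Riem_{\mathrm{dS}}$, where $\Riem_{\mathrm{dS}}$ denotes the tensor of constant sectional curvature $1$ built from $g$.

\subsection{Previous results: general relativity}
Wald \cite{Wald} proved that expanding homogeneous cosmologies with $\Lambda>0$, other than those of Bianchi type IX, approach de Sitter space if the matter obeys the dominant and strong energy conditions. Without symmetry, the stability of de Sitter space in vacuum is due to Friedrich \cite{Fr}, and to Anderson \cite{An} in higher even dimensions. Ringstr\"om \cite{Ri} treated scalar fields by energy estimates in a wave gauge. Perfect fluids were treated by Rodnianski and Speck \cite{RS13} and Speck \cite{Sp}. Recent proofs in vacuum, based on constraint damping and indicial roots, are in \cite{HV,Le}. In these works the principal part of the equation for the metric is that of general relativity.

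\subsection{Previous results: Einstein-aether theory}
Cosmological applications of \eqref{EA} take for granted that the aether is aligned with the cosmic rest frame. It is therefore a basic question whether the expansion itself produces this alignment. Wald's argument does not apply, since $T$ does not satisfy his energy conditions.

The known answers are linear or assume symmetry. Lim \cite{Lim} showed that linear perturbations of the aether decay on de Sitter space; see also \cite{ASG}. Kanno and Soda \cite{KS} solved the linearized equations for a homogeneous tilt. The closest earlier work is that of Carruthers and Jacobson \cite{CJ}, who studied the nonlinear ordinary differential equations of the tilted Bianchi I model. They found alignment for moderate tilts, and runaway or singular behaviour for large ones, so some restriction on the data is to be expected. We know of no global existence theorem for \eqref{EA} without symmetry.

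As for the local problem, Sarbach, Barausse and Preciado-L\'opez \cite{SBP} derived a first order tetrad system. They proved that it is strongly hyperbolic under \eqref{hyp} and the further conditions $s_0\ne1$, $s_1\neq1$, and they found a symmetric hyperbolic form for a subfamily of couplings.

\subsection{Main results of this paper}
Throughout, $\Sigma$ is a closed connected three-manifold and all fields are smooth. To each speed $s_j$ we associate
\begin{equation}\label{cones}
g_j^{\alpha\beta}=s_j^2\pi^{\alpha\beta}-u^\alpha u^\beta,\qquad q_j(\xi)=g_j^{\alpha\beta}\xi_\alpha\xi_\beta .
\end{equation}
A spacelike hypersurface with future unit normal $\nu$ is \emph{admissible} if $q_j(\nu)<0$ for $j=0,1,2$. The \emph{data} on it are $(h,k,v,b)$. Here $h$ is the induced metric, $k$ is the tangential part of $\nabla\nu$, and the vector fields $v$ and $b$ are the tangential parts of $u$ and $\nabla_\nu u$. Admissibility means that $s_j^2|v|^2<1+|v|^2$ for $j=0,1,2$. The \emph{constraints} are
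\begin{equation}\label{constr}
\nu_\mu(\cE^{\mu\alpha}+u^\mu\cA^\alpha)=0 ;
\end{equation}
by Lemma \ref{noether} they involve only the data. An \emph{initial data set} consists of admissible data on $\Sigma$ satisfying \eqref{constr}. A \emph{development} is a solution of \eqref{EA} on $I\times\Sigma$, with $t\in I$ increasing to the future, whose slices are admissible and whose first slice carries the given data.

Given a Riemannian metric $\gamma$ on $\Sigma$ and a length $\ell>0$, we put
\begin{align*}
\|(h,k,v,b)\|_N&=\|h\|_{H^{N+1}}+\|k\|_{H^N}+\|v\|_{H^{N+1}}+\|b\|_{H^N},\\
\fE_N(\gamma,\ell)&=\big\|\big(\ell^{-2}h-\gamma,\ \ell^{-2}(k-h),\ \ell v,\ \ell b\big)\big\|_N ,
\end{align*}
with Sobolev norms defined by $\gamma$. Spacetime tensors are measured with the Riemannian metric $g+2u\otimes u$.

\begin{theorem}[Local existence]\label{thm1}
Assume \eqref{hyp} and let $\Lambda\in\R$. Every initial data set has a development. Any two developments are related, near the first slice, by an isometry that fixes this slice and preserves $u$.

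Let $(g^*,u^*)$ be a development on $[t_0,t_1]\times\Sigma$ and let $N\ge3$. Every initial data set close enough to that of $(g^*,u^*)$ in $\|\cdot\|_{N+1}$ has a development on $[t_0,t_1]\times\Sigma$. As this distance tends to zero, its data on each slice converge in $\|\cdot\|_N$ to those of $(g^*,u^*)$.
\end{theorem}

This includes the cases $s_0=1$ and $s_1=1$. Our main result is global in time.

\begin{theorem}[Global existence]\label{thm2}
Assume \eqref{hyp} and \eqref{norm}, and let $\gamma$ be any Riemannian metric on $\Sigma$. There are an integer $N$ and constants $\eps_0,C>0$, depending only on the couplings and on $(\Sigma,\gamma)$, with the following property. If an initial data set satisfies
\begin{equation}\label{small}
\eps:=\ell^{-1}+\fE_N(\gamma,\ell)\le\eps_0
\end{equation}
for some $\ell>0$, then it has a development on $[t_0,\infty)\times\Sigma$, $t_0=\log\ell$, such that:
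\begin{enumerate}
\item[(i)] It is future causally geodesically complete, and every development of the same data embeds in it isometrically, preserving $u$.
\item[(ii)] $|\nabla u-\pi|\le C\eps e^{-(t-t_0)/2}$.
\item[(iii)] There is a smooth metric $\gamma_\infty$, with $\|\gamma_\infty-\gamma\|_{C^2}\le C\eps$, such that the data on the slice $t$ satisfy $\fE_j(\gamma_\infty,e^t)\to0$ for every $j$.
\item[(iv)] For some $C'$ depending on the solution,
\[
|\nabla u-\pi|+|\Riem-\Riem_{\mathrm{dS}}|+|u(t)-1|\le C'e^{-2t},\qquad |u-\nu|\le C'e^{-t}.
\]
\end{enumerate}
\end{theorem}

The couplings need not be small, and there is no condition on the sign of the energy of the linear modes. The constant $\Lambda$ is negative when $c_*<0$. Together, the two theorems show that convergence to de Sitter space is an open property of the data.

\begin{corollary}[Stability]\label{cor}
Assume \eqref{hyp} and \eqref{norm}. Let $(g^*,u^*)$ be a development on $[t_1,\infty)\times\Sigma$ whose slices satisfy $\fE_j(\gamma,e^t)\to0$ for some $\gamma$ and every $j$. Then, for some $N$, every initial data set close enough to that of $(g^*,u^*)$ in $\|\cdot\|_N$ evolves in finite time to a slice on which \eqref{small} holds. In particular, it generates a future causally geodesically complete solution with the asymptotics of Theorem \ref{thm2}.
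\end{corollary}

The corollary applies to de Sitter space on $\mathbb T^3$, from any initial time. It applies to every Bianchi I solution of \cite{CJ} on $\mathbb T^3$ that has admissible slices and relaxes exponentially to de Sitter space, whatever its initial tilt. It also applies to the ever-expanding Friedmann solutions $-dt^2+r(t)^2\gamma$ with $\gamma$ of constant curvature $\varkappa$, for which $\dot r^2=r^2-2\varkappa/c_*$ (see \cite{CL} or \eqref{ham} below). If $\varkappa\neq0$, then $\nabla u-\pi=(\dot r/r-1)\pi$ has size exactly $e^{-2t}$. The rate $e^{-2t}$ in (iv) is therefore optimal.

The hypothesis \eqref{small} can be met with any spatial geometry.

\begin{proposition}[Initial data]\label{data}
Assume \eqref{hyp} and \eqref{norm}. For every metric $\gamma$ and every one-form $\alpha$ on $\Sigma$ there are a function $f$ and a constant $\mu_0$ such that, for all large $\ell$,
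\[
h=\ell^2\gamma,\qquad k=\Big(1+\frac{\mu_0}{3c_*\ell^2}\Big)^{1/2}h,\qquad v=0,\qquad b=h^{-1}(\alpha+df)
\]
is an initial data set with $\fE_N(\gamma,\ell)=O(\ell^{-1})$ for every $N$. If $d\alpha\not\equiv0$, the aether of its development is not hypersurface orthogonal.
\end{proposition}

Let us describe the difficulties and the method. The tensor $T$ contains second derivatives of $g$, so wave coordinates do not turn \eqref{EA} into a diagonal system of wave equations. We use the modified harmonic gauge of Kov\'acs and Reall \cite{KR}, together with their counting of pure gauge, gauge violating and physical modes. Their theorems concern weakly coupled Lovelock and Horndeski theories. Here no weak coupling is needed. We build the two auxiliary metrics from the aether, so that the principal symbol depends only on the values of $(g,u)$ at a point and can be analysed exactly. We also put a damping term in the gauge, in the spirit of \cite{Ri,LS}.

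The resulting symmetrizer is microlocal and gives no sign to the lower order terms. Hence the energy estimate allows exponential growth, but at a rate that does not depend on the number of derivatives. Decay comes instead from the ungauged equations. In the frame of the aether, the expansion, twist and acceleration obey transport equations whose damping coefficients $3$, $2$, $2$ are the same for all couplings. These equations lose a derivative, which we recover by interpolation. This way of combining a low order decay estimate with a high order growth estimate is taken from the work on big bang formation in \cite{RS22,FRS}. No constraint damping is required.

Section \ref{s2} contains the identities in the frame of the aether and the proof of Proposition \ref{data}. The gauge-fixed system is introduced and shown to be hyperbolic in Section \ref{s3}. Section \ref{s4} gives the \emph{a priori} estimates. We prove Theorem \ref{thm1} in Section \ref{s5}, and Theorem \ref{thm2} and Corollary \ref{cor} in Section \ref{s6}.

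\section{Basic identities}\label{s2}

We begin with the well-known consequence of general covariance; compare \cite[(46)]{SBP}.

\begin{lemma}\label{noether}
Every pair $(g,u)$ with $g(u,u)=-1$ satisfies
\begin{equation}\label{bianchi}
\nabla_\mu(\cE^{\mu\alpha}+u^\mu\cA^\alpha)=-\cA_\mu\nabla^\alpha u^\mu .
\end{equation}
The left side of \eqref{constr} depends only on the data $(h,k,v,b)$.
\end{lemma}

\begin{proof}
The first variation of the action is $\int(-\cE^{\mu\alpha}\delta g_{\mu\alpha}+2\cA_\mu\delta u^\mu)$. It vanishes when $(\delta g,\delta u)$ is the Lie derivative of $(g,u)$ along a compactly supported vector field. Integration by parts gives \eqref{bianchi}.

The right side of \eqref{bianchi} contains no third derivatives. Hence \eqref{constr} contains no second derivative transversal to the hypersurface, and depends only on the $1$-jet of $(g,u)$ along it. By covariance it depends only on the data.
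\end{proof}

In the rest of this section Latin indices refer to an orthonormal frame $e_i$ of $u^\perp$, and the index $0$ denotes contraction with $u$. We decompose
\[
\nabla_\alpha u_\beta=K_{\alpha\beta}-u_\alpha a_\beta,\qquad K=\Theta+\omega,\qquad \Theta=\pi+S,\qquad Q=(S,\omega,a).
\]
Here $K$ is a tensor on $u^\perp$, with symmetric part $\Theta$ and antisymmetric part $\omega$, the twist. Thus $Q$ lists the components of $\nabla u-\pi$, and
\begin{equation}\label{lag}
\cL=c_{13}|\Theta|^2+c_2\theta^2+c_-|\omega|^2-c_{14}|a|^2 .
\end{equation}
Consider the projected connection $\pi\nabla$ on the bundle $u^\perp$. We denote its derivative along $e_i$ by $\cD_i$, and its derivative along $u$ by a dot. We write $\cR$ for its curvature, evaluated on directions in $u^\perp$. The Ricci identity for $u$ and the Gauss formula give
\begin{equation}\label{curv}
\begin{aligned}
g(R(u,e_i)u,e_j)&=\dot K_{ij}+K_{il}K_{lj}-\cD_ia_j-a_ia_j,\\
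g(R(e_i,e_j)u,e_l)&=\cD_iK_{jl}-\cD_jK_{il}-2\omega_{ij}a_l,\\
g(R(e_i,e_j)e_l,e_p)&=\cR_{ijlp}+K_{jl}K_{ip}-K_{il}K_{jp}.
\end{aligned}
\end{equation}

\begin{lemma}\label{comp}
Every pair $(g,u)$ with $g(u,u)=-1$ satisfies
\begin{align}
\cA_j={}&c_1\cD_iK_{ij}+c_3\cD_iK_{ji}+c_2\cD_j\theta-c_{14}(\dot a_j+\theta a_j)\notag\\
&+c_-a_iK_{ij}+(c_3+c_4)K_{ji}a_i,\label{Aj}\\
T_{ij}={}&c_{13}(\dot\Theta+\theta\Theta)_{ij}+\big(c_2(\dot\theta+\theta^2)-\tfrac12\cL\big)\pi_{ij}-c_{14}a_ia_j\notag\\
&+c_-(\omega_{li}K_{lj}+\omega_{lj}K_{li})+c_1(K_{il}K_{jl}-K_{li}K_{lj}),\label{Tij}\\
T_{00}={}&c_{14}\cD_ia_i-\tfrac12\cL+2c_-|\omega|^2.\label{T00}
\end{align}
Along a hypersurface orthogonal to $u$ we also have $T_{0j}+\cA_j=c_{13}\cD_i\Theta_{ij}+c_2\cD_j\theta$.
\end{lemma}

\begin{proof}
We have $J_{\alpha\mu}=c_1K_{\alpha\mu}+c_3K_{\mu\alpha}+c_2\theta g_{\alpha\mu}-c_{14}u_\alpha a_\mu-c_3a_\alpha u_\mu$. Its divergence gives \eqref{Aj} and
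\[
\lambda=\nabla_\alpha(c_2\theta u^\alpha+c_3a^\alpha)-\cL+c_4|a|^2 .
\]
The components of $X$ are
\begin{gather*}
X^\mu{}_{ij}=(c_{13}\Theta_{ij}+c_2\theta\pi_{ij})u^\mu,\qquad
X^\mu{}_{0j}=-c_-\omega^\mu{}_j+c_{14}u^\mu a_j,\\
X^\mu{}_{00}=(c_{14}-c_3)a^\mu-c_2\theta u^\mu .
\end{gather*}
Therefore
\begin{align*}
(\nabla_\mu X^\mu)_{ij}&=c_{13}(\dot\Theta+\theta\Theta)_{ij}+c_2(\dot\theta+\theta^2)\pi_{ij}
-X^\mu{}_{0i}\nabla_\mu u_j-X^\mu{}_{0j}\nabla_\mu u_i,\\
(\nabla_\mu X^\mu)_{00}&=\nabla_\mu(X^\mu{}_{00})-2X^\mu{}_{0j}\nabla_\mu u_j .
\end{align*}
Since $\nabla_\mu a^\mu=\cD_ia_i+|a|^2$, we obtain \eqref{Tij} and \eqref{T00}.

Along a hypersurface orthogonal to $u$, both $\omega$ and $\cD\omega$ vanish. There
\[
T_{0j}=c_{14}(\dot a_j+\theta a_j)-X^\mu{}_{00}\nabla_\mu u_j-X^\mu{}_{ij}\nabla_\mu u_i+c_1\Theta_{ji}a_i
=c_{14}(\dot a_j+\theta a_j-\Theta_{ji}a_i).
\]
Adding \eqref{Aj} proves the last claim.
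\end{proof}

The next proposition is the source of all decay. We write $\langle\cdot\rangle$ for an expression that is linear in the listed tensors, and $\langle Q,Q\rangle$ for one that is quadratic in $Q$. Their coefficients are constant in the frame $(u,e_i)$.

\begin{proposition}\label{damp}
Assume \eqref{hyp} and \eqref{norm}. Every solution of \eqref{EA} satisfies
\begin{gather*}
\dot S+3S=\langle\cD Q,\cR\rangle+\langle Q,Q\rangle,\\
\dot\omega+2\omega=\langle\cD Q\rangle+\langle Q,Q\rangle,\qquad
\dot a+2a=\langle\cD Q\rangle+\langle Q,Q\rangle,\\
\Riem-\Riem_{\mathrm{dS}}=\langle\dot Q,Q,\cD Q,\cR\rangle+\langle Q,Q\rangle .
\end{gather*}
\end{proposition}

\begin{proof}
The last formula is \eqref{curv}. The left side of the first line of \eqref{curv} is symmetric in $i,j$, and $K^2=\pi+2S+2\omega+\langle Q,Q\rangle$. The antisymmetric part of that line is thus the equation for $\omega$. In \eqref{Aj}, the terms that are linear in $Q$ and do not contain $\cD$ add up to
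\[
-c_{14}(\dot a+3a)+(c_-+c_3+c_4)a=-c_{14}(\dot a+2a).
\]
Since $c_{14}\neq0$, this is the equation for $a$.

Let $\approx$ denote equality modulo $\langle\cD Q,\cR\rangle+\langle Q,Q\rangle$, and put $Y=\dot S+3S$. By \eqref{curv},
\[
\Ric_{ij}\approx Y_{ij}+(3+\tr S)\pi_{ij},\qquad \Ric_{00}\approx-\tr\dot S-2\tr S-3 ,
\]
so $G_{ij}\approx Y_{ij}-(\tr Y+3)\pi_{ij}$. The second line of \eqref{Tij} is quadratic in $Q$, and
\[
\cL\approx c_{13}(3+2\tr S)+c_2(9+6\tr S).
\]
Hence $T_{ij}\approx c_{13}Y_{ij}+\big(c_2\tr Y+\frac32(c_{13}+3c_2)\big)\pi_{ij}$. By \eqref{norm},
\[
\cE_{ij}\approx(1-c_{13})Y_{ij}-(1+c_2)(\tr Y)\pi_{ij}.
\]
The linear map on the right has the eigenvalues $1-c_{13}$ and $-c_*$, which are nonzero. So $Y\approx0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{data}]
If $v=0$, then $K=k$ and $a=b$ on $\Sigma$. By Lemma \ref{comp} and the Gauss--Codazzi equations, the constraints are $(1-c_{13})\dv k=(1+c_2)\,d\tr k$ and
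\begin{equation}\label{ham}
R_h+(1+c_2)(\tr k)^2-(1-c_{13})|k|^2-2\Lambda=c_{14}(2\dv a+|a|^2).
\end{equation}
For the proposed data the first constraint is trivial, and \eqref{ham} becomes
\[
c_{14}\big(2\dv_\gamma(\alpha+df)+|\alpha+df|_\gamma^2\big)-R_\gamma=\mu_0 .
\]
With $\psi=e^{f/2}$, this is the linear eigenvalue problem
\[
4\Delta_\gamma\psi+4\langle\alpha,d\psi\rangle_\gamma
+\big(2\dv_\gamma\alpha+|\alpha|_\gamma^2-R_\gamma/c_{14}\big)\psi=(\mu_0/c_{14})\psi .
\]
By the Krein--Rutman theorem, a real operator of this form on a closed connected manifold has a real eigenvalue with a smooth positive eigenfunction. This gives $f$ and $\mu_0$. The bound on $\fE_N$ is immediate. Finally, \eqref{curv} gives $\dot\omega_{ij}=\cD_{[i}a_{j]}$ on $\Sigma$, which is nonzero where $d\alpha\ne0$.
\end{proof}

\section{Hyperbolicity of the gauge-fixed system}\label{s3}

Fix a metric $\gamma$ on $\Sigma$, with Levi-Civita connection $D$. Let $\bar\nabla$ be the product connection on $\R\times\Sigma$, and put $\rho=e^{-t}$. From now on Latin indices refer to local coordinates on $\Sigma$. We write
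\[
u=(1+n)\p_t+\rho y^i\p_i,\qquad E_i=\rho\p_i+w_i\p_t,
\]
and define $g$ by
\[
g(u,u)=-1,\qquad g(u,E_i)=0,\qquad g(E_i,E_j)=m_{ij}.
\]
The unknown $U=(n,y,w,m-\gamma)$ is a time dependent section of a tensor bundle of rank $13$ over $\Sigma$. Every pair $(g,u)$ with $u(t)>0$ and $g(u,\p_t)\neq0$ has this form. We let $U$ range over the open set where $(u,E_i)$ is a frame, $m>0$, $1+n>0$ and the slices are admissible. This set contains $U=0$.

Choose $0<s_4<s_3<\min(s_0,s_1,s_2)$ and define $g_3,g_4,q_3,q_4$ by \eqref{cones}. Admissible conormals also satisfy $q_3,q_4<0$. Let $C^\alpha_{\mu\beta}$ be the difference tensor $\nabla-\bar\nabla$, and set
\begin{equation}\label{gauge}
\Upsilon^\alpha=g_3^{\mu\beta}C^\alpha_{\mu\beta}+3(1-s_3^2)u^\alpha-3(\p_t)^\alpha-\Upsilon_*^\alpha .
\end{equation}
The prescribed vector field $\Upsilon_*$ is zero everywhere in the paper except in the last step of Section \ref{s5}. The gauge-fixed system is
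\begin{equation}\label{red}
\cE^{\mu\beta}+g_4^{\mu\alpha}\nabla_\alpha\Upsilon^\beta+g_4^{\beta\alpha}\nabla_\alpha\Upsilon^\mu-g_4^{\mu\beta}\nabla_\alpha\Upsilon^\alpha=0,\qquad\cA=0 .
\end{equation}

Both \eqref{EA} and \eqref{red} are quasilinear systems of $13$ second order equations. Let $P(\xi)$ and $\tilde P(\xi)$ be their principal symbols. They depend only on the values of $(g,u)$ at a point. They act on variations $(\delta g,\delta u)$ that preserve $g(u,u)=-1$, and take values in pairs $(E,A)$ with $E$ symmetric and $A\perp u$. For a covector $\xi\ne0$ and a vector $\zeta$, put $\tau=\xi(u)$ and
\begin{align*}
\sG\zeta&=(\xi_\mu\zeta_\beta+\xi_\beta\zeta_\mu,\ -\tau\zeta^\mu),\\
\sH(\delta g,\delta u)&=g_3^{\mu\beta}\big(\xi_\mu\delta g_\beta{}^\alpha-\tfrac12\xi^\alpha\delta g_{\mu\beta}\big),\\
\sF\zeta&=\big(g_4^{\mu\alpha}\xi_\alpha\zeta^\beta+g_4^{\beta\alpha}\xi_\alpha\zeta^\mu-g_4^{\mu\beta}\xi(\zeta),\ 0\big),\\
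\sN(E,A)&=\xi_\mu E^{\mu\alpha}+\tau A^\alpha .
\end{align*}
The map $\sG$ is injective and $\sN$ is surjective. Moreover,
\begin{equation}\label{alg}
\tilde P=P+\sF\sH,\qquad P\sG=0,\qquad\sN P=0,\qquad\sH\sG=q_3I,\qquad\sN\sF=q_4I .
\end{equation}
The second identity expresses covariance and the third is the principal part of \eqref{bianchi}. The others follow directly from the definitions. Set $d_0=1$, $d_1=d_2=2$ and $d_3=d_4=4$. The following lemma is the mode count of \cite{JM04}, in the form that we need.

\begin{lemma}\label{phys}
If $\tau\ne0$, then $\ker P(\xi)/\im\sG(\xi)$ has dimension $\sum d_j$, where the sum is over those $j\in\{0,1,2\}$ with $q_j(\xi)=0$.
\end{lemma}

\begin{proof}
We may compute at Minkowski space, with $\Lambda=0$, $u=\p_t$ and $\xi=(\tau,0,0,\kappa)$. Let $\fq$ be the quadratic form obtained from the second order part of the Lagrangian by replacing $\p_\mu$ with $\xi_\mu$. Then $\ker P(\xi)$ is the radical of $\fq$. Since $\tau\ne0$, the variations with $\delta g(u,\cdot)=0$ form a complement of $\im\sG$. It suffices to find the radical of $\fq$ on this complement.

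There $\delta u=z$ is spatial, and to first order
\[
k=\tfrac12\p_t\delta g,\qquad\Theta_{ij}=k_{ij}+\p_{(i}z_{j)},\qquad\omega_{ij}=\p_{[i}z_{j]},\qquad a=\p_tz .
\]
Up to a divergence, the quadratic part of $R\sqrt{-\det g}$ is
\[
|k|^2-(\tr k)^2-\tfrac14|\p\,\delta g|^2+\tfrac12|\dv\delta g|^2
-\tfrac12\dv\delta g\cdot\p\tr\delta g+\tfrac14|\p\tr\delta g|^2,
\]
where $\p$ is the spatial gradient. With $A,B\in\{1,2\}$ and $\chi$ trace free, write
\[
\delta g_{AB}=2(\psi\delta_{AB}+\chi_{AB}),\qquad\delta g_{A3}=2\beta_A/\tau,\qquad\delta g_{33}=2(\varphi-\kappa z_3)/\tau .
\]
Using \eqref{lag}, we find $\fq=\fq_2+\fq_1+\fq_0$, where
\begin{align*}
\fq_2&=\big((1-c_{13})\tau^2-\kappa^2\big)|\chi|^2,\\
\fq_1&=\sum\nolimits_A\Big(2\beta_A^2-2c_{13}(\beta_A+\tfrac12\kappa z_A)^2+(c_{14}\tau^2-\tfrac12c_-\kappa^2)z_A^2\Big),\\
\fq_0&=2(\kappa^2-\tau^2)\psi^2-4\tau\psi(\varphi-\kappa z_3)-c_{13}(2\tau^2\psi^2+\varphi^2)-c_2(2\tau\psi+\varphi)^2+c_{14}\tau^2z_3^2 .
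\end{align*}
The coefficients of $\beta_A^2$, $\varphi^2$ and $z_3^2$ are $2(1-c_{13})$, $-c_{123}$ and $c_{14}\tau^2$. They are nonzero by \eqref{hyp}. Completing the squares in these variables leaves
\[
(1-c_{13})(\tau^2-s_2^2\kappa^2)|\chi|^2+c_{14}(\tau^2-s_1^2\kappa^2)(z_1^2+z_2^2)
+\frac{2(1-c_{13})c_*}{c_{123}}(\tau^2-s_0^2\kappa^2)\psi^2 .
\]
Since $q_j(\xi)=s_j^2\kappa^2-\tau^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{symb}
Let $\nu$ be an admissible conormal. Then $\tilde P(\nu)$ is invertible. If $\xi$ is not parallel to $\nu$, the roots $\sigma$ of $\det\tilde P(\xi+\sigma\nu)$ are the roots of the quadratics $q_j(\xi+\sigma\nu)$, $0\le j\le4$, and are real. The kernel at a root has dimension $\sum d_j$, summed over those $j$ for which $q_j$ vanishes there. These dimensions add up to $26$.
\end{lemma}

\begin{proof}
Suppose that $\tilde P(\nu)x=0$, and use \eqref{alg}. Applying $\sN$ gives $q_4\sH x=0$, so $\sH x=0$ and $Px=0$. By Lemma \ref{phys}, $x=\sG\zeta$. Then $q_3\zeta=\sH x=0$, so $x=0$. It follows that $\det\tilde P(\xi+\sigma\nu)$ is a polynomial of degree $26$ in $\sigma$.

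Each $q_j(\xi+\sigma\nu)$ has two distinct real roots, because $q_j(\nu)<0$. The null cones of different speeds meet only at the origin, and $\tau\ne0$ on them. We bound the dimension of $\ker\tilde P$ from below on each cone.
\begin{itemize}
\item If $q_3=0$, then $\tilde P\sG=0$, so the dimension is at least $4$.
\item If $q_4=0$, then $\sN\tilde P=0$, so the dimension is at least $4$.
\item If $q_j=0$ for some $j\le2$, then $x\mapsto x-q_3^{-1}\sG\sH x$ maps $\ker P$ into $\ker\tilde P$, with kernel $\im\sG$. Lemma \ref{phys} gives the required lower bound.
\end{itemize}
The lower bounds add up to $2(1+2+2+4+4)=26$. The multiplicity of a root is at least the dimension of the kernel. So equality holds everywhere, and there are no other roots.
\end{proof}

We now pass to a first order system. Put
\[
\p_u=(1+n)\p_t+\rho y^iD_i,\qquad\Pi=\p_uU,\qquad W=\rho DU,\qquad V=(U,\Pi,W).
\]
In the frame $(\p_t,\rho\p_i)$ the components of $g$ and $u$ are smooth functions of $U$, and $[\p_t,\rho\p_i]=-\rho\p_i$. With $\eta_i=\xi(\rho\p_i)$, write $\tilde P(\xi)=A^{00}\tau^2+2A^{0i}\tau\eta_i+A^{ij}\eta_i\eta_j$. Then \eqref{red} gives
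\begin{equation}\label{first}
\begin{gathered}
\p_uU=\Pi,\qquad\p_uW-\rho D\Pi=F_1(\rho,V),\\
A^{00}\p_u\Pi+2A^{0i}\rho D_i\Pi+A^{ij}\rho D_iW_j=F_2(\rho,V).
\end{gathered}
\end{equation}
Here $F_1$ is the commutator $[\p_u,\rho D]U$ expressed in terms of $V$. All the coefficients are smooth, and we suppress their dependence on $x\in\Sigma$. When $\Upsilon_*\ne0$, $F_2$ depends on $\Upsilon_*$ as well. The matrix $A^{00}=(1+n)^{-2}\tilde P(dt)$ is invertible, so \eqref{first} takes the form
\begin{equation}\label{sys}
\p_tV+\rho B^i(U)D_iV=F(\rho,V).
\end{equation}

Conversely, let $V$ solve \eqref{sys}. Subtracting the commutator identity from the equation for $W$ shows that $W-\rho DU$ satisfies a homogeneous linear ordinary differential equation along $u$. If $W=\rho DU$ initially, this relation therefore persists and $U$ solves \eqref{red}.

\begin{lemma}\label{diag}
For $\eta\neq0$, the matrix $B^i(U)\eta_i$ is diagonalizable, with real eigenvalues of constant multiplicities.
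\end{lemma}

\begin{proof}
The eigenvectors are the solutions of
\[
\tau\hat U=0,\qquad\tau\hat W=\eta\hat\Pi,\qquad A^{00}\tau\hat\Pi+2A^{0i}\eta_i\hat\Pi+A^{ij}\eta_i\hat W_j=0 ,
\]
where $\tau$ is a real affine function of the eigenvalue. For $\tau\ne0$ they correspond to $\hat\Pi\in\ker\tilde P(\xi)$. By Lemma \ref{symb} these account for $26$ dimensions. For $\tau=0$ we may take $\hat U$ arbitrary, $\hat\Pi=0$, and any $\hat W$ with $A^{ij}\eta_i\hat W_j=0$. This gives at least $13+26$ dimensions. The total is $65$, the number of components of $V$. The multiplicities are constant, since distinct cones and the plane $\tau=0$ meet only at the origin.
\end{proof}

Let $p_j(U,\eta)$ be the spectral projections of $B^i\eta_i$. Then $\mathcal S=\sum p_j^*p_j$ is a symmetrizer: it is smooth, positive definite and homogeneous of degree $0$ in $\eta$, and $\mathcal SB^i\eta_i$ is symmetric. It also symmetrizes $\rho B^i\eta_i$. We use the following standard facts about symmetrizable first order systems; see \cite[Ch.~7]{Me08} and \cite[Ch.~16, \S2]{Ta}.

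\begin{proposition}\label{std}
\leavevmode
\begin{enumerate}
\item[(a)] A smooth quasilinear system on $\Sigma$ with a smooth symmetrizer has a unique smooth local solution for smooth data. The solution continues as long as it is bounded in $C^1$ and its values stay in a compact subset of the domain of the coefficients.
\item[(b)] Let $V^*$ be a smooth solution on $[t_0,t_1]$ and let $N\geq3$. Data close to $V^*(t_0)$ in $H^{N+1}$ have solutions on $[t_0,t_1]$. These converge to $V^*$ in $C([t_0,t_1];H^N)$ when the data converge in $H^{N+1}$.
\item[(c)] Consider $\p_tf+B^i(t,x)D_if=G$. Suppose that $B^i$, the symmetrizer and each of its $\eta$-derivatives on $|\eta|=1$ are bounded and Lipschitz in $(t,x)$, and that the symmetrizer is uniformly positive. Then there is $C_0\geq1$, depending only on these bounds, such that
\[
\|f(t)\|_{L^2}\le C_0\|f(t')\|_{L^2}+C_0\int_{t'}^t\|G\|_{L^2}\qquad\text{for }0\le t-t'\le1 .
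\]
\end{enumerate}
\end{proposition}

These results are usually stated on $\R^3$ or $\mathbb T^3$. They carry over to bundles over $\Sigma$ by a finite partition of unity and finite speed of propagation \cite{Me14}.

We record one more property of \eqref{sys}. Assume \eqref{norm} and $\Upsilon_*=0$. Then
\begin{equation}\label{equil}
F(0,V)=0\qquad\text{whenever }n,\ y,\ w,\ \Pi,\ W\text{ vanish, for every }m>0 .
\end{equation}
Indeed, $\rho$ enters $F$ only through $\rho^2$ times the curvature of $\gamma$, so it suffices to consider flat $\gamma$ and constant $m$. Then $g=-dt^2+e^{2t}m$, $u=\p_t$ is a de Sitter solution. It has $\pi^{\mu\beta}C_{\mu\beta}=3\p_t$ and $C(u,u)=0$, and hence $\Upsilon=0$.

\section{\emph{A priori} estimates}\label{s4}

In this section we assume \eqref{hyp}, \eqref{norm} and $\Upsilon_*=0$. We consider a solution of \eqref{EA} on $[t_0,T]\times\Sigma$ with $t_0\ge0$ and $\Upsilon=0$, and we suppose that
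\begin{equation}\label{boot}
\|U(t)\|_{C^2}+\|\p_tU(t)\|_{C^1}\le\delta\qquad\text{on }[t_0,T].
\end{equation}
Here $\delta$ is small and is fixed in Lemma \ref{decay}. Note that $\|V\|_{C^1}\lesssim\delta$. Implicit constants depend only on the couplings, on $s_3,s_4$ and on $(\Sigma,\gamma)$. We write $\rho_0=e^{-t_0}$.

\begin{lemma}\label{growth}
There is a constant $A$, independent of $N$, such that for every even $N\geq0$
\[
\|V(t)\|_{H^N}\le C_N\big(\|V(t_0)\|_{H^N}+\rho_0\big)e^{A(t-t_0)} .
\]
\end{lemma}

\begin{proof}
By \eqref{boot}, Proposition \ref{std}(c) applies uniformly to the operator $\p_t+\rho B^i(U)D_i$. Iterating it over unit intervals gives, with $A_0=\log C_0$,
\begin{equation}\label{L2}
\|f(t)\|_{L^2}\le C_0e^{A_0(t-t_0)}\|f(t_0)\|_{L^2}+C_0\int_{t_0}^te^{A_0(t-t')}\|G(t')\|_{L^2}\,dt' .
\end{equation}
Take $f=LV$, where $L=(1-\Delta_\gamma)^{N/2}$, so that $\|f\|_{L^2}$ is equivalent to $\|V\|_{H^N}$. The field $f$ is a section of the same bundle as $V$, so $C_0$ does not depend on $N$. The source is
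\[
G=LF(\rho,V)-\rho[L,B^i(U)D_i]V .
\]
Let $N\geq2$. Since $V$ is bounded in $C^1$, the Moser inequalities give $\|[L,B^iD_i]V\|_{L^2}\le C_N\|V\|_{H^N}$.

By \eqref{equil}, $F(\rho,0)=O(\rho)$ in every $C^j$. Expand $LF(\rho,V)-\p_VF(\rho,V)\,LV-LF(\rho,0)$ in local coordinates. Each term is of one of three types: it is $O(|V|)$; or it contains a single derivative of $V$, of order at most $N-1$; or it contains $j\ge2$ differentiated factors $V$, of total order at most $N$. In the last case, apply the Gagliardo--Nirenberg inequalities to $DV\in L^\infty\cap H^{N-j}$. In all cases the $L^2$ norm is at most $C_N\|V\|_{H^{N-1}}$, and
\[
C_N\|V\|_{H^{N-1}}\le\|f\|_{L^2}+C_N'\|V\|_{L^2}.
\]
Let $A_1$ be $1$ plus the supremum of $|\p_VF|$ over the values allowed by \eqref{boot}. We have shown that
\[
\|G\|_{L^2}\le(A_1+C_N\rho)\|f\|_{L^2}+C_N(\|V\|_{L^2}+\rho).
\]
For $N=0$ we simply have $\|G\|_{L^2}\le A_1\|V\|_{L^2}+C\rho$. Apply Gronwall's inequality to \eqref{L2}, first with $N=0$ and then with general $N$, using $\int_{t_0}^\infty\rho\,dt\le1$. This proves the lemma with $A=A_0+C_0A_1+1$.
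\end{proof}

We next isolate the quantities that decay. Put
\[
Z=(n,y,w,\p_tU),\qquad\fe=|Z|^2+\rho|DZ|+\rho^2 .
\]
The undifferentiated metric $m$ is not a component of $Z$. We regard $S,\omega,a$ as tensors on $\Sigma$, through their components in the frame $E_i$. Indices are raised with $m$ and norms are taken with $\gamma$. Let $\Gamma[m]$ and $\Gamma[\gamma]$ be the Christoffel symbols of $m$ and $\gamma$, and put $\Xi^l=m^{ij}(\Gamma[m]-\Gamma[\gamma])_{ij}^l$.

\begin{lemma}\label{ode}
We have
\begin{equation}\label{odes}
\begin{gathered}
\p_tS+3S=r_1,\qquad\p_t\omega+2\omega=r_2,\qquad\p_ta+2a=r_3,\\
\p_tw+w=a+r_4,\qquad\p_tn+3n=-s_3^2\tr S+r_5,\\
\p_ty^l+2y^l=a^l+s_3^2w^l-s_3^2\rho\,\Xi^l+r_6^l,\qquad\p_tm=2S-2nm+r_7,
\end{gathered}
\end{equation}
where $|r_i|\lesssim\fe$. Moreover, $|\cD Q|+|\cR|+|\dot Q-\p_tQ|\lesssim\fe$ and
\begin{equation}\label{fine}
|r_2|+|r_3|\lesssim|Q|^2+\rho|DQ|+(|Z|+\rho)(|Q|+|\p_tQ|).
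\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. Small functions.} We work in a fixed finite atlas. Call a function \emph{small} if it is a smooth function of $(x,\rho,V)$ that vanishes when $\rho,n,y,w,\Pi,W$ all vanish. It is then a linear combination of these quantities with smooth coefficients. The components of $F$ are small by \eqref{equil}, so \eqref{sys} and \eqref{boot} give $|\p_tV|\lesssim|Z|+\rho$. Hence every small $f$ satisfies
\[
|f|+|\p_tf|\lesssim|Z|+\rho,\qquad\rho|\p_if|\lesssim\fe .
\]
Consequently, if $f$ and $f'$ are small,
\begin{equation}\label{calc}
|ff'|+|E_if|+|uf-\p_tf|\lesssim\fe .
\end{equation}

\emph{Step 2. The connection.} Define $\Gamma$ and $\Omega$ by
\[
\nabla_{E_i}E_j=K_{ij}u+\Gamma_{ij}^lE_l,\qquad\nabla_uE_i=a_iu+\Omega_i^lE_l .
\]
The components of $Q$, $\Gamma$ and $\Omega$ are small, because they vanish for $-dt^2+e^{2t}m$ with constant $m$. Directly from the definitions,
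\begin{align}
[u,E_i]&=(uw_i-E_in)\p_t-\big((1+n)\delta_i^l+E_iy^l-w_iy^l\big)\rho\p_l,\label{br1}\\
[E_i,E_j]&=w_jE_i-w_iE_j+(E_iw_j-E_jw_i)\p_t.\label{br2}
\end{align}
On the other hand, $[u,E_i]=a_iu+(\Omega_i^l-K_i^l)E_l$. Comparing the $\rho\p_l$ components with \eqref{br1} gives
\[
\Omega_i^l-K_i^l=-(1+n)\delta_i^l+O(\fe).
\]
Comparing the $\p_t$ components then gives the equation for $w$. The equation for $m$ follows from $um_{ij}=\Omega_{ij}+\Omega_{ji}$ and $um=\p_tm+O(\fe)$. Finally, Koszul's formula, \eqref{br2} and $E_lm=\rho\p_lm+O(\fe)$ give
\begin{equation}\label{kos}
\Gamma_{ij}^l=\rho\,\Gamma[m]_{ij}^l+\delta_i^lw_j-m_{ij}w^l+O(\fe).
\end{equation}

\emph{Step 3. The equations for $Q$.} Schematically,
\begin{gather*}
\cD_iQ=\rho\p_iQ+w_i\p_tQ-\Gamma Q,\qquad\dot Q-\p_tQ=n\p_tQ+\rho y^i\p_iQ-\Omega Q,\\
\cR=E\Gamma+\Gamma\Gamma+(\Gamma,\Omega)\cdot[E,E].
\end{gather*}
The coefficients of $[E_i,E_j]$ in the frame $(u,E_l)$ are small. By Step 1, all three expressions are $O(\fe)$, and the first two are bounded by the right side of \eqref{fine}. The equations for $S,\omega,a$ and the bound \eqref{fine} now follow from Proposition \ref{damp}.

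\emph{Step 4. The gauge.} Since $C(u,u)=a-\bar\nabla_uu$, the condition $\Upsilon=0$ reads
\[
\bar\nabla_uu+3(u-\p_t)=a-s_3^2\big((\tr S)u+m^{ij}\Gamma_{ij}^lE_l-m^{ij}\bar\nabla_{E_i}E_j\big).
\]
Here
\begin{align*}
\bar\nabla_uu&=(\p_tn+O(\fe))\p_t+(\p_ty^l-y^l+O(\fe))\rho\p_l,\\
\bar\nabla_{E_i}E_j&=(E_iw_j)\p_t+(\rho\,\Gamma[\gamma]^l_{ij}-w_i\delta_j^l)\rho\p_l .
\end{align*}
By \eqref{calc}, the $\p_t$ component is the equation for $n$. By \eqref{calc} and \eqref{kos}, the $\rho\p_l$ component is the equation for $y$.
\end{proof}

\begin{lemma}\label{decay}
If $\delta$ is small enough, then
\[
|Z|+|Q|\lesssim\big(\|Z(t_0)\|_{C^0}+\rho_0\big)e^{-(t-t_0)/2}.
\]
\end{lemma}

\begin{proof}
Fix $x\in\Sigma$, and consider the Lipschitz function of $t$
\[
\cN=|S|+|\omega|+|a|+\epsilon_1(|w|+|n|)+\epsilon_1^2|y| .
\]
The linear part of \eqref{odes} is triangular, and $\Xi$ is bounded. For a fixed small $\epsilon_1>0$ we therefore have, almost everywhere,
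\[
\p_t\cN\le-\tfrac34\cN+C(\fe+\rho).
\]
The same equations give $|Z|\lesssim\cN+\rho+\fe$, and \eqref{boot} gives $\fe\lesssim\delta|Z|+\rho$. The constants do not deteriorate as $\delta$ decreases. For small $\delta$ it follows that $|Z|\lesssim\cN+\rho$ and $\p_t\cN\le-\frac12\cN+C\rho$. Integrate, and use $\cN(t_0)\lesssim|Z(t_0)|+\rho_0$.
\end{proof}

\section{Local existence: Proof of Theorem \ref{thm1}}\label{s5}

\emph{Step 1. Data for the gauge-fixed system.} Prescribe the lapse and shift on $\{t_0\}\times\Sigma$. Unless stated otherwise we take $\p_t=\nu$ there. The data $(h,k,v,b)$ then determine $(g,u)$ on this slice. They also determine $\p_t(g,u)$, up to the freedom in the four components $\p_tg_{0\mu}$, that is, up to adding $\sG(dt)\zeta$. Such an addition changes $\Upsilon$ by $\sH\sG\zeta=q_3(dt)\zeta$, and $q_3(dt)\neq0$. Hence there is exactly one $1$-jet along the slice with the given data, lapse and shift and with $\Upsilon=0$. It defines $V(t_0)$.

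\emph{Step 2. Existence.} By Lemma \ref{diag} and Proposition \ref{std}(a), \eqref{sys} has a smooth local solution with these data. As noted after \eqref{sys}, it yields a solution of \eqref{red}. Since $\cA=0$, \eqref{bianchi} gives $\nabla_\mu\cE^{\mu\beta}=0$. Take the divergence of \eqref{red} and commute derivatives. The result is a homogeneous linear wave equation
\[
g_4^{\mu\alpha}\nabla_\mu\nabla_\alpha\Upsilon^\beta=(\text{terms linear in }\Upsilon\text{ and }\nabla\Upsilon).
\]
On the first slice $\Upsilon=0$, so $\nabla\Upsilon=dt\otimes\zeta$ for some $\zeta$. Contract \eqref{red} with $dt$ and use \eqref{constr}. We obtain $q_4(dt)\zeta=0$, so $\nabla\Upsilon=0$ there. The slices are compact and $q_4(dt)<0$. Hence $\Upsilon=0$ on the whole interval of existence, and $(g,u)$ solves \eqref{EA}.

\emph{Step 3. Uniqueness.} Let $(g,u)$ be any development. Consider the equation
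\[
g_3^{\mu\beta}(\nabla d\Phi)_{\mu\beta}=3(1-s_3^2)\,d\Phi(u)-3\p_t
\]
for a map $\Phi$ into $(\R\times\Sigma,\bar\nabla)$, with $\Phi=(t_0,\mathrm{id})$ and $d\Phi(\nu)=\p_t$ on the first slice. This is a semilinear wave system, so it has a solution near that slice, and the solution is a diffeomorphism there. The pair $\Phi_*(g,u)$ satisfies $\Upsilon=0$. It therefore solves \eqref{red}, and its $1$-jet is the one found in Step 1. By Proposition \ref{std}(a), it agrees with the solution of Step 2.

\emph{Step 4. Dependence on the data.} After a time dependent diffeomorphism of $\Sigma$, we may assume that $\p_t$ is parallel to $u^*$. Then $(g^*,u^*)$ is described by some $U^*$. Choose $\Upsilon_*$ in \eqref{gauge} so that $\Upsilon=0$ for $(g^*,u^*)$. This does not affect the principal symbol or Steps 1 and 2. For nearby data, use the lapse and shift of $g^*$ in Step 1. Then $V(t_0)\to V^*(t_0)$ in $H^{N+1}$ as the data converge in $\|\cdot\|_{N+1}$. Proposition \ref{std}(b) gives solutions on $[t_0,t_1]$ with $V\to V^*$ in $H^N$. Since $V$ includes $\rho DU$, the data on each slice converge in $\|\cdot\|_N$. \qed

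\section{Global classical solution}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\delta$ as in Lemma \ref{decay} and $A$ as in Lemma \ref{growth}. Let $N\ge16A+8$ be an even integer. Take $t_0=\log\ell$, so that $\rho_0\le\eps$. Let $V$ be the maximal solution given by Steps 1 and 2 of Section \ref{s5}.

\emph{Step 1. Global existence.} The value $U(t_0)$ is a smooth function of $(\ell^{-2}h,\ell v)$. The value $\p_tU(t_0)$ is a smooth function of this pair, of $\rho_0D$ applied to it, and of $(\ell^{-2}k,\ell b)$. Both vanish when $(\ell^{-2}h,\ell^{-2}k,\ell v,\ell b)=(\gamma,\gamma,0,0)$, because $-dt^2+e^{2t}\gamma$ with $u=\p_t$ has these data and satisfies $\Upsilon=0$. Hence
\[
\|U(t_0)\|_{H^{N+1}}+\|V(t_0)\|_{H^N}\le C\eps .
\]

Suppose that \eqref{boot} holds on $[t_0,T]$. The quantity $Z$ is a smooth function of $V$ that vanishes at $V=0$. By Lemmas \ref{growth} and \ref{decay},
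\[
\|Z\|_{H^N}\le C\eps e^{A(t-t_0)},\qquad\|Z\|_{C^0}\le C\eps e^{-(t-t_0)/2}.
\]
The Sobolev embedding, interpolation and the choice of $N$ give
\[
\|Z\|_{C^2}\le C\|Z\|_{H^4}\le C\|Z\|_{L^2}^{1-4/N}\|Z\|_{H^N}^{4/N}\le C\eps e^{-(t-t_0)/4}.
\]
Since $\p_tU$ is a component of $Z$, integration in time yields
\[
\|U\|_{C^2}+\|\p_tU\|_{C^1}\le C\eps ,
\]
with $C$ independent of $T$. Choose $\eps_0$ so that $C\eps_0\le\delta/2$. By continuity, \eqref{boot} holds on the whole interval of existence. By Proposition \ref{std}(a), this interval is $[t_0,\infty)$. Lemma \ref{decay} gives (ii).

\emph{Step 2. Asymptotics.} From now on constants may depend on the solution. We write $O_\infty(\rho^\beta)$ for a quantity that is $O(\rho^\beta)$ in $C^j(\Sigma)$ for every $j$. An exponent $\beta-$ means that the bound holds with every exponent smaller than $\beta$.

Lemma \ref{growth} holds for all even orders with the same $A$. Interpolating as in Step 1 and letting the order tend to infinity, we obtain $Z=O_\infty(\rho^{1/2-})$. Hence $U$, $V$ and $\p_tV$ are $O_\infty(1)$, and so are the remainders $r_i$ in \eqref{odes}. By interpolation again, a quantity that is both $O_\infty(1)$ and $O(\rho^\beta)$ is $O_\infty(\rho^{\beta-})$.

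We now integrate \eqref{odes} three times. Each time we treat $Q$ first, then $w$ and $n$, then $y$ and $m$. The left sides have constant coefficients and commute with $D$.
\begin{itemize}
\item At first $\fe=O(\rho)$, so $r_i=O_\infty(\rho^{1-})$. This gives $Z=O_\infty(\rho^{1-})$.
\item Now $\fe=O(\rho^{2-})$, so $r_i=O_\infty(\rho^{2-})$. It follows that $Q$, $\p_tQ$, $n$, $\p_tn$ and $\p_tm$ are $O_\infty(\rho^{2-})$, and that $w$, $\p_tw$, $y$ and $\p_ty$ are $O_\infty(\rho)$. Thus $Z=O_\infty(\rho)$.
\item Now $\fe=O(\rho^2)$. Also $r_2,r_3=O(\rho^{3-})$ by \eqref{fine}, so there is no resonance in the equations for $\omega$ and $a$. We conclude that $Q$, $\p_tQ$ and $n$ are $O(\rho^2)$.
\end{itemize}

By Lemma \ref{ode}, the tensors $\dot Q$, $\cD Q$ and $\cR$ are also $O(\rho^2)$. Proposition \ref{damp} then bounds the curvature. Since $u(t)-1=n$ and $|u-\nu|\lesssim|w|$, this proves (iv).

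The metric $m$ converges in $C^\infty$ to a metric $\gamma_\infty$, and $\|\gamma_\infty-\gamma\|_{C^2}\le C\eps$ by Step 1. The rescaled data $(\rho^2h,\rho^2k,v/\rho,b/\rho)$ on the slice $t$ are smooth functions of $V$. They equal $(m,m,0,0)$ when $Z$ and $W$ vanish. As $Z$ and $W$ are $O_\infty(\rho)$, (iii) follows.

\emph{Step 3. Completeness.} Let $p$ be the tangent of a future directed causal geodesic with affine parameter $\sigma$, and put $\mathsf E=-g(p,u)>0$. Since $|\pi p|\le\mathsf E$ and $n,w$ are small, $dt/d\sigma$ is comparable to $\mathsf E$. Moreover,
\[
\frac{d\mathsf E}{d\sigma}=-p^\alpha p^\beta\nabla_\alpha u_\beta\le-|\pi p|^2+C|Q|\,\mathsf E^2\le Ce^{-2t}\,\mathsf E^2 .
\]
So $d\log\mathsf E/dt\le Ce^{-2t}$, and $\mathsf E$ is bounded. On a bounded interval of $\sigma$, the geodesic and its tangent therefore stay in a compact set. Hence the geodesic extends to all $\sigma\ge0$.

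\emph{Step 4. Uniqueness.} Since $u(t)$ is close to $1$, the flow of $u$ from the first slice identifies our spacetime with $[0,\infty)\times\Sigma$. The flow of the aether of any other development identifies that development with an open subset of $[0,\infty)\times\Sigma$. This defines an embedding $\Phi$ of the second development into ours, which preserves the aether.

Consider the times $T$ such that $\Phi$ is an isometry up to the slice $T$ of the second development. Near the first slice, Theorem \ref{thm1} provides an isometry that fixes the slice and preserves the aether. Any such map coincides with $\Phi$, so the set of these times is nonempty. It is closed by continuity. It is open by the same argument, applied to the slice $T$ and to its image, which is an admissible hypersurface with the same data. So $\Phi$ is an isometry everywhere, and (i) is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
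Let $N$ and $\eps_0$ be the constants of Theorem \ref{thm2} for $\gamma$. Choose $t_2>t_1$ so large that the slice $t_2$ of $(g^*,u^*)$ satisfies $e^{-t_2}+\fE_N(\gamma,e^{t_2})<\eps_0/2$. By Theorem \ref{thm1}, initial data sets close to that of $(g^*,u^*)$ in $\|\cdot\|_{N+1}$ have developments on $[t_1,t_2+1]\times\Sigma$ whose slice $t_2$ satisfies \eqref{small} with $\ell=e^{t_2}$. Apply Theorem \ref{thm2} to that slice. By the uniqueness in Theorem \ref{thm1}, the resulting solution joins smoothly to the part $t\le t_2$. Causal geodesics cross this compact part in finite affine time, so the union is future causally geodesically complete.
\end{proof}

\end{document}
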